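# The signed count of self-complementary plane partitions by direct cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenkölbl proved that the (−1)-enumeration of self-complementary plane partitions in a box with an odd side is, up to sign, a product of two unsigned enumerations. We give an elementary proof that uses no determinants, symmetric functions or product formulas. It also determines the sign and covers boxes with three even sides. Independently, we give a short proof, without the Littlewood–Richardson rule, of the Schur function identity on which her second proof rests.

## 1. Results and earlier proofs

### The signed count

A *plane partition* in an $a\times b\times c$ box is an $a\times c$ array $\pi$ of integers in $\{0,\dots,b\}$ with weakly decreasing rows and columns. We also view it as a pile of cubes, with $\pi_{ij}$ cubes over the cell $(i,j)$. It is *self-complementary* if
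$$\pi_{ij}+\pi_{a+1-i,\,c+1-j}=b\qquad\text{for all }i,j,$$
that is, if it contains exactly one cube from each pair of opposite cubes of the box.

Let $B(a,b,c)$ count all plane partitions in the box, and let $SC(a,b,c)$ count the self-complementary ones. Both numbers are $1$ if a side is $0$. If all sides are odd, the box has odd volume, so $SC(a,b,c)=0$.

After permuting the sides, we may assume that $b\equiv c\pmod 2$, and we exclude the case of three odd sides. The *half-full* plane partition $\pi^0$ has all entries $b/2$ if $b$ is even. If $b$ is odd, it has $a/2$ rows of $b$'s followed by $a/2$ rows of zeros.

For self-complementary $\pi$, let $N(\pi)$ be the number of its cubes outside $\pi^0$. Kuperberg's sign [K], normalized as in [E2], is $w(\pi)=(-1)^{N(\pi)}$. Exchanging a cube for the opposite cube reverses $w$. A different reference partition would change $w$ only by a global sign.

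**Theorem A.** *The sum of $w(\pi)$ over all self-complementary plane partitions in the box equals*
$$
\begin{cases}
SC\left(\frac a2,\frac{b-1}2,\frac{c+1}2\right)\,SC\left(\frac a2,\frac{b+1}2,\frac{c-1}2\right)& a\text{ even},\ b,c\text{ odd},\\[3pt]
SC\left(\frac{a+1}2,\frac b2,\frac c2\right)\,SC\left(\frac{a-1}2,\frac b2,\frac c2\right)& a\text{ odd},\ b,c\text{ even},\\[3pt]
B\left(\frac a2,\frac b2,\frac c2\right)& a,b,c\text{ even}.
\end{cases}
$$

The first two cases, up to sign, are [E3, Theorem 4].

### The Schur function identity

Fix integers $p\ge q\ge0$ and $\beta\ge\alpha\ge0$, and let $R=(p^\alpha)$ and $Q=(q^\beta)$. For $\lambda\subseteq Q$, let $\lambda^\circ=(q-\lambda_\beta,\dots,q-\lambda_1)$ be its rotated complement. Let $\mathcal L$ be the set of $\lambda\subseteq Q$ for which $\lambda^\circ$ has at most $\alpha$ nonzero parts. For $\lambda\in\mathcal L$, put
$$\hat\lambda=R+\lambda^\circ=(p+q-\lambda_\beta,\ \dots,\ p+q-\lambda_{\beta-\alpha+1}).$$

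**Theorem B.** *For any two sets of variables $x$ and $y$,*
$$s_R(x)\,s_Q(x,y)=\sum_{\lambda\in\mathcal L}\ \sum_{\nu\subseteq\lambda}s_{\lambda/\nu}(y)\,s_{(\hat\lambda,\nu)}(x).\tag{1}$$
*In particular,*
$$
\begin{aligned}
s_R(x_1,\dots,x_n)\,s_Q(x_1,\dots,x_{n+1})
&=\sum_{\lambda\in\mathcal L}\ \sum_{\lambda/\nu\text{ horizontal strip}}x_{n+1}^{|\lambda/\nu|}\,s_{(\hat\lambda,\nu)}(x_1,\dots,x_n)\\
&=\sum_{\lambda\in\mathcal L}\ \sum_T x^T,
\end{aligned}\tag{2}
$$
*where $T$ runs over the semistandard tableaux of shape $(\hat\lambda,\lambda)$ with entries at most $n+1$ and with no entry $n+1$ in the first $\alpha$ rows.*

For $\beta=\alpha$, the set $\mathcal L$ consists of all $\lambda\subseteq Q$. For $\beta=\alpha+1$, it consists of those with $\lambda_1=q$. These two cases of (2) are [E3, Theorem 2].

### Earlier proofs

The even case of Theorem A was proved with Pfaffians in [E1]. I know of two proofs of the other cases. Both are due to Eisenkölbl, and both state the result up to sign.

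- The proof in [E2] uses nonintersecting path determinants, the minor summation formula, and a case-by-case reduction of Pfaffians.
- The shorter proof in [E3] derives (2) from the Littlewood–Richardson rule and sets $x_i=(-1)^i$. It evaluates the two factors by the hook-content formula at $-1$, and identifies them through Stanley's formula for $SC$ [S1].

The two identities of [E3, Theorem 2] extend identities of Stanley [S1]. They were first obtained by Ishikawa, Okada, Tagawa and Zeng [IOTZ, Corollary 7.3], from a general Pfaffian identity.

### What is new

The main contribution is the proof of Theorem A in Section 2. It relies on no outside result, and the only sum it evaluates is $1-1+1-\cdots$. The terms that survive the cancellation correspond bijectively to the objects counted in the theorem, and each has sign $+1$. So neither Theorem B nor a formula for $SC$ or $B$ is needed.

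Two of the ideas are classical, although we prove all that we use. Cancelling down to domino configurations is familiar from the $q=-1$ phenomenon for unrestricted plane partitions (see [HSS]). Separating odd and even sites is the 2-quotient construction (see [SW]), and an algebraic form of it appears in [E2]. The new point is that both operations can be made compatible with complementation, with each elementary change being exactly one of Kuperberg's cube exchanges.

Section 3 proves Theorem B from textbook properties of skew Schur functions, for which no novelty is claimed. One factorization replaces the analysis of Littlewood–Richardson fillings. Section 4 recovers the barrier enumeration of [E3] for completeness.

## 2. Proof of Theorem A

### Step 1. Plane partitions as walks

A *walk of type $(a,b,c)$* has $a$ particles on the sites $1,\dots,a+c$. Particle $i$ starts at site $a+1-i$, so particle $1$ is in front. In each of $b+c$ rounds, each particle either rests or steps one site to the right. Each particle makes $c$ steps in all, and no two particles ever share a site. Particles cannot overtake, so the walk is determined by the sets $S_0,\dots,S_{b+c}$ of occupied sites.

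Let $\pi_{ij}$ be the number of rests that particle $i$ takes after its $j$th step. If this step is made in round $t$, then
$$\pi_{ij}=b+j-t.\tag{3}$$
The possible motions of one particle correspond to the weakly decreasing rows with entries in $\{0,\dots,b\}$. Particles $i$ and $i+1$ avoid each other exactly when, for all $j$, the $j$th step of particle $i+1$ is no earlier than that of particle $i$. This says $\pi_{i+1,j}\le\pi_{ij}$. Thus walks correspond bijectively to plane partitions in the box.

The *mirror image* of a walk is obtained by reversing time and reflecting the sites by $s\mapsto a+c+1-s$. Its array is $(b-\pi_{a+1-i,c+1-j})$. So self-complementary plane partitions correspond to *symmetric* walks, those equal to their mirror images.

### Step 2. Sum over the odd times

Write $b+c=2m$. A *skeleton* is a sequence $(S_0,S_2,\dots,S_{2m})$ of $a$-element sets, from $\{1,\dots,a\}$ to $\{c+1,\dots,c+a\}$, in which each particle advances by $0$, $1$ or $2$ in each double round. Here particle $i$ is the $i$th largest element. The positions of a walk at even times form its skeleton.

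Fix a skeleton and one double round. A particle that advances by $0$ or $2$ has a forced motion. A particle that advances by $1$ can step *early* or *late*. Define a *run* to be a maximal group of particles that advance by $1$ and start the double round on consecutive sites.

If two particles collide at site $s$ at the intermediate time, they must come from $s-1,s$ and go to $s,s+1$. Hence a collision occurs exactly when two neighbours in a run step with the rear one early and the front one late. The walks with a given skeleton therefore have the following description:

> Independently for each run, of length $k$ say, choose $g\in\{0,\dots,k\}$. The front $g$ particles step early and the others step late.

Now let the skeleton $\Sigma$ be symmetric. Mirroring permutes its runs. It exchanges front with rear and early with late, so it replaces $g$ by $k-g$. At most one run is its own mirror image, because such a run lies in the middle double round and contains the middle particle or particles. Call it the *central run*.

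In a symmetric walk, the central run must have $g=k/2$, which is impossible if $k$ is odd. Choose one run from each of the remaining mirror pairs. The parameters $g$ of the chosen runs are free, and they determine the symmetric walk.

Increasing one free parameter by $1$ makes one step a round earlier and its mirror step a round later. By (3), this exchanges one cube for the opposite cube, so it reverses $w$. Each chosen run therefore contributes to the signed sum the factor
$$\sum_{g=0}^k(-1)^g=\begin{cases}1&k\text{ even},\\0&k\text{ odd}.\end{cases}$$

Call a skeleton *good* if all its runs have even length. For a good symmetric skeleton $\Sigma$, let $\pi^\Sigma$ be the self-complementary plane partition with all free parameters $0$. We have shown that
$$\sum_\pi w(\pi)=\sum_{\Sigma\text{ good and symmetric}}w(\pi^\Sigma).\tag{4}$$

### Step 3. A good skeleton is a pair of smaller walks

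**Lemma.** *For $a$-element sets $U,V$ of integers, the following are equivalent.*

1. *The increasing bijection $U\to V$ advances each element by $0$, $1$ or $2$, and all its runs have even length.*
2. *Some bijection $U\to V$ advances each element by $0$ or $2$.*

*Proof.* The pair $\{s,s+1\}$ can be sent to $\{s+1,s+2\}$ in two ways. In a *shift*, both elements advance by $1$. In a *leapfrog*, $s$ advances by $2$ and $s+1$ stays.

Given 1, cut each run into adjacent pairs and replace each shift by a leapfrog. This gives 2.

Given 2, two elements can change order only by a leapfrog, and the leapfrogging pairs are disjoint. Replacing each leapfrog by a shift gives the increasing bijection. Its runs are unions of these pairs, which gives 1. ∎

Condition 2 says that the particles on odd sites make one round of a walk on the odd sites, and that the particles on even sites independently do the same on the even sites. Since $a$ or $c$ is even, $S_0$ and $S_{2m}$ contain equally many odd sites. So good skeletons correspond bijectively to pairs of walks with $m$ rounds, one on the odd sites and one on the even sites.

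Counting particles, sites and rounds gives the types of these walks:

| Parities | Odd sites | Even sites |
|---|---|---|
| $a$ even, $b,c$ odd | $\left(\frac a2,\frac{b-1}2,\frac{c+1}2\right)$ | $\left(\frac a2,\frac{b+1}2,\frac{c-1}2\right)$ |
| $a$ odd, $b,c$ even | $\left(\frac{a+1}2,\frac b2,\frac c2\right)$ | $\left(\frac{a-1}2,\frac b2,\frac c2\right)$ |
| $a,b,c$ even | $\left(\frac a2,\frac b2,\frac c2\right)$ | $\left(\frac a2,\frac b2,\frac c2\right)$ |

In the first two cases, the reflection $s\mapsto a+c+1-s$ preserves parity. The skeleton is then symmetric exactly when both smaller walks are symmetric. In the third case, the reflection exchanges odd and even sites. A good symmetric skeleton then consists of an arbitrary walk on the odd sites together with its mirror image.

In each case, **the number of terms on the right of (4) is the number in Theorem A.**

### Step 4. Every surviving term is $+1$

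Fix a good symmetric skeleton $\Sigma$ and write $\pi=\pi^\Sigma$. Identify the cell $(i,j)$ with the $j$th step of particle $i$. In each double round, pair up the steps as follows.

- Pair the two steps of a particle that advances by $2$. They form a horizontal domino, whose entries are equal by (3).
- Cut each run into adjacent pairs. Particles on adjacent sites have made equally many steps, so the steps of such a pair form a vertical domino. By (3), its entries are equal if the steps are simultaneous, and differ by $1$ otherwise.

This gives a centrally symmetric domino tiling of the $a\times c$ rectangle. Every noncentral run has $g=0$ or $g=k$, and the central run has $g=k/2$. So only the middle pair of the central run can fail to step simultaneously. Therefore:

> The array $\pi$ is constant on every domino, except possibly a domino at the centre of the rectangle. The entries of a central domino have sum $b$ and differ by at most $1$.

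*Suppose $b$ is even.* Then $\pi$ is constant on every domino, so $N(\pi)=\sum_{i,j}\max(\pi_{ij}-b/2,\,0)$ is even.

*Suppose $b$ is odd*, so that $c$ is odd and $a$ is even. Put
$$A=\sum_{i,j}(-1)^{i+j}\pi_{ij},\qquad D=\sum_{i>a/2}\ \sum_j(-1)^{i+j}\pi_{ij}.$$
Then $N(\pi)\equiv D\pmod 2$. Opposite cells have opposite signs $(-1)^{i+j}$, so self-complementarity gives
$$A=2D+b\sum_{i\le a/2}\ \sum_j(-1)^{i+j}.$$
Only a central domino can contribute to $A$. The other dominoes come in opposite pairs, so a central one exists exactly when $ac/2$ is odd.

If $a/2$ is even, we get $0=A=2D$, so $w(\pi)=1$.

If $a/2$ is odd, the larger entry of the central domino is in cell $\left(\frac a2,\frac{c+1}2\right)$, and
$$2D+b=A=(-1)^{(c-1)/2}\equiv c\pmod4.$$
Here we must have $b\equiv c\pmod 4$. Otherwise one of the two smaller boxes would have three odd sides, and by Step 3 there would be no $\Sigma$. So $D$ is even, and again $w(\pi)=1$.

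Together with (4) and Step 3, this proves Theorem A. ∎

## 3. Proof of Theorem B

We use three standard facts [S2, §§7.10–7.15]. None depends on the Littlewood–Richardson rule.

- **(F1)** The generating function $s_{\lambda/\mu}$ of semistandard tableaux of shape $\lambda/\mu$ is symmetric. It is $0$ unless $\mu\subseteq\lambda$. The Schur functions form a basis of the symmetric functions. In $q$ variables, those with more than $q$ rows vanish and the others are linearly independent.
- **(F2)** Take the scalar product for which the Schur functions are orthonormal, and let $f^\perp$ be the adjoint of multiplication by $f$. Then $s_\mu^\perp s_\lambda=s_{\lambda/\mu}$.
- **(F3)** There is a linear map sending every $s_{\lambda/\mu}$ to $s_{\lambda'/\mu'}$, where the prime denotes transposition.

Splitting a tableau into its $x$-part and its $y$-part gives $s_Q(x,y)=\sum_{\kappa\subseteq Q}s_\kappa(x)s_{Q/\kappa}(y)$. By (F2), the coefficient of $s_\rho(x)$ on the left of (1) is therefore
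$$\sum_{\kappa\subseteq Q}\langle s_\kappa,s_{\rho/R}\rangle\,s_{Q/\kappa}(y)=\bigl(s_{\rho/R}^\perp\,s_Q\bigr)(y).\tag{5}$$
This vanishes unless $\rho\supseteq R$, so assume $\rho\supseteq R$.

If $\rho_{\alpha+1}>q$, then $\rho'/R'$ has a column longer than $q$. Hence $s_{\rho'/R'}=\sum_\kappa\langle s_\kappa,s_{\rho/R}\rangle s_{\kappa'}$ vanishes in $q$ variables. By linear independence, no $\kappa$ with $\kappa_1\le q$ occurs in this sum, so (5) is zero.

If $\rho_{\alpha+1}\le q$, write $\rho=(R+\mu,\nu)$, where $\mu$ has at most $\alpha$ parts. Since $\nu_1\le q\le p$, the two pieces $\mu$ and $\nu$ of $\rho/R$ share no row or column. Thus $s_{\rho/R}=s_\mu s_\nu$, and (5) equals $(s_\nu^\perp s_{Q/\mu})(y)$.

This is zero unless $\mu\subseteq Q$, that is, unless $\mu=\lambda^\circ$ for some $\lambda\in\mathcal L$. In that case $Q/\mu$ is $\lambda$ rotated by $180^\circ$. Rotating tableaux and reversing the alphabet gives $s_{Q/\mu}=s_\lambda$. So $\rho=(\hat\lambda,\nu)$ has coefficient $s_{\lambda/\nu}(y)$, which proves (1).

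For a single variable $y=x_{n+1}$, the function $s_{\lambda/\nu}(y)$ is $x_{n+1}^{|\lambda/\nu|}$ if $\lambda/\nu$ is a horizontal strip, and $0$ otherwise. This gives the first equality in (2). Filling the strip with entries $n+1$ gives the second. ∎

## 4. The barrier enumeration

This deduction follows [S1] and [E3]. Let $c=p+q$ with $p\ge q$, and put $\alpha=\lfloor a/2\rfloor$, $\beta=\lceil a/2\rceil$ and $M=(a+b+1)/2$.

The substitution $T_{ij}=b-\pi_{ij}+i$ turns plane partitions into semistandard $a\times c$ tableaux with entries in $\{1,\dots,a+b\}$. In particular, $s_{(c^a)}(1^{a+b})=B(a,b,c)$. Self-complementarity says that opposite entries have sum $2M$. With $c_1=2p$ and $c_2=2q$, the barrier conditions of [E3, Theorem 3] become:

- for $a,b$ even, $T_{\alpha,p}<M$;
- for $a$ odd, $T_{\beta,j}=M$ for $q<j\le p$. If $b$ is odd, these barrier cells alone hold the non-integer $M$.

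**Corollary.** *The number of self-complementary tableaux satisfying the barrier condition is*
$$B\bigl(\alpha,\lceil b/2\rceil,p\bigr)\,B\bigl(\beta,\lfloor b/2\rfloor,q\bigr).$$

*Proof.* The rectangle is the disjoint union of the upper left block $R$, the lower left $\beta\times q$ block $L$, their two opposite blocks, and any barrier cells. The entries of $R$ are less than $M$. If $a$ is odd, the first row of $L$ has entries at most $M$.

Hence the entries at most $M$ in $L$ form a shape $\lambda\in\mathcal L$, and the entries less than $M$ in the block opposite $L$ form $\lambda^\circ$. Keeping these entries and those of $R$ gives a tableau of shape $(\hat\lambda,\lambda)$. Its entries are at most $M$, and $M$ does not occur in its first $\alpha$ rows.

Conversely, such a tableau contains exactly one cell from each opposite pair off the barrier, so it has a unique self-complementary extension. The extension is semistandard, because the entries below $M$ fill a Young diagram, those above $M$ fill the opposite diagram, and the entries $M$ lie in distinct columns.

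Now apply (2) with $n=\lfloor(a+b)/2\rfloor$ and $x_1=\dots=x_n=1$. Take $x_{n+1}=1$ if $M$ is an integer, and $x_{n+1}=0$ otherwise. ∎

For $a$ odd and $b$ even, the formula in the arXiv version of [E3] has $c_1$ and $c_2$ interchanged. The case $a=1$, $c_2=0$, where there is exactly one array, confirms the order given here.
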